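\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\mC}{\mathcal{C}}

\title{Maximum number of colourings of 4-chromatic graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Knox and Mohar showed that, for every integer $x\ge4$, the number of $x$-colourings of a connected $n$-vertex graph that is not $3$-colourable is at most $x(x-1)^{n-3}(x-2)(x-3)$, and that the extremal graphs consist of $K_4$ with trees attached. We give a short, self-contained proof of this theorem, which is the $4$-chromatic case of a conjecture of Tomescu. The proof deletes two non-adjacent vertices from a critical graph and applies one inequality to the numbers of colours available at them. It treats all $x$ at once and needs no list of small graphs or of configurations.
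\end{abstract}

\maketitle

\section{Introduction}

An \emph{$x$-colouring} of a graph $G$ gives each vertex a colour from $\{1,\dots,x\}$ so that the ends of every edge get different colours. The number $P_G(x)$ of these colourings is a polynomial in $x$, the \emph{chromatic polynomial}, which goes back to Birkhoff \cite{Bi12}. We refer to \cite{DKT} for its history and for the extremal problems it raises.

Suppose that a connected graph of order $n$ contains $K_k$. Colouring the clique first and then working outwards gives $P_G(x)\le x^{\underline{k}}\,(x-1)^{n-k}$, where $x^{\underline{k}}=x(x-1)\cdots(x-k+1)$. Tomescu proposed that the clique can be replaced by a condition on the chromatic number, first for $x=k$ \cite{To71} and later in general \cite{To90}.

\begin{conjecture}[Tomescu]
\label{conj:tomescu}
Let $x\ge k\ge4$ be integers. Every connected $k$-chromatic graph $G$ of order $n$ satisfies $P_G(x)\le x^{\underline{k}}\,(x-1)^{n-k}$, with equality only when $G$ consists of $K_k$ with trees attached to its vertices.
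\end{conjecture}

For $k=4$, Tomescu \cite{To90} dealt with planar graphs, and Erey \cite{Er18} reduced the problem to a finite family of graphs. Knox and Mohar settled $k=4$ in \cite{KM1} and $k=5$ in \cite{KM2}. Fox, He and Manners \cite{FHM} used an entropy method to settle the case $x=k$ for every $k\ge4$. Recently Sun, Wang and Zeng \cite{SWZ} completed the proof of the conjecture. Their argument covers the range $x>k\ge6$ and takes the cases $k=4,5$ from Knox and Mohar.

The purpose of this paper is to give a short proof of the $4$-chromatic case.

\begin{thm}[Knox and Mohar \cite{KM1}]
\label{thm:main}
If $G$ is a connected graph of order $n$ with $\chi(G)\ge4$, then for every integer $x\ge4$,
\begin{equation}
\label{eq:main}
   P_G(x)\le x(x-1)^{n-3}(x-2)(x-3).
\end{equation}
If $G$ consists of $K_4$ with a (possibly trivial) tree attached to each vertex, then the two sides agree for all real $x$. For every other $G$, the inequality is strict for every integer $x\ge4$.
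\end{thm}

The proof in \cite{KM1} develops estimates for list chromatic polynomials and applies them in six structural cases, several with subcases. It also uses the critical graphs of small order and the minimum order of a triangle-free $4$-chromatic graph. The proof in \cite{FHM} gives Theorem~\ref{thm:main} for $x=4$ only, and uses an edge bound of Gallai and the list of $4$-critical graphs on seven vertices. We need none of these tools.

Our argument starts from the following observation. If $G$ is not $3$-colourable, and we delete a vertex $v$ and collapse its neighbourhood to two vertices, then the resulting graph is still not $3$-colourable. Induction therefore controls the colourings of $G-v$ with at most two colours on the neighbourhood of $v$. Every other colouring leaves at most $x-3$ choices for $v$. It is enough to make this saving at two non-adjacent vertices. About the rest of the graph we use only that it is connected and has an odd cycle.

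Several ingredients come from earlier work. The greedy bound and the reduction to critical graphs are as in \cite{KM1}, and applying induction after identifying vertices is a step in both \cite{KM1} and \cite{FHM}. The closest precedent is \cite[Lemma~2.1]{KM2}, which bounds the number of colourings by summing over partitions of a neighbourhood. Our Claim~\ref{claim:weight} uses the same count. In \cite{KM2} it is applied to $5$-chromatic graphs, with Theorem~\ref{thm:main} as an input. What we add is its use within an induction for Theorem~\ref{thm:main} itself, together with the two-vertex inequality of Section~\ref{sect:available}, which closes that induction.

\section{Preliminaries}

Graphs are finite and simple. We write $|G|$ for the order of $G$ and $N(v)$ for the set of neighbours of a vertex $v$. Fix an integer $x\ge4$ and, following \cite{KM1}, put $y=x-1\ge3$. Unless another number of colours is specified, a \emph{colouring} is a $(y+1)$-colouring. Let $\mC(G)$ be the set of colourings of $G$, let $Q_G=|\mC(G)|$, and denote the right-hand side of (\ref{eq:main}) by
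$$
   b_n=(y+1)y^{n-3}(y-1)(y-2).
$$

\begin{lemma}
\label{lem:greedy}
Let $G$ be a connected graph of order $n$.
\begin{itemize}
\item[\rm (a)] If $F$ is a non-empty subgraph of $G$, then $Q_G\le y^{n-|F|}Q_F$.
\item[\rm (b)] If $G$ is not bipartite, then $Q_G<y^n$.
\item[\rm (c)] If $G$ contains $K_4$, then $Q_G\le b_n$, with equality if and only if $G$ consists of $K_4$ with trees attached.
\end{itemize}
\end{lemma}

\begin{proof}
List the vertices of $F$ first, and then the others in order of distance from $F$. Each vertex outside $F$ has an earlier neighbour, so it has at most $y$ choices when its turn comes. This gives (a). For (b), take $F$ to be an odd cycle, for which $Q_F=y^{|F|}-y$.

For (c), take $F=K_4$, so that $Q_F=b_4$ and (a) gives $Q_G\le b_n$. The graph $G$ consists of $F$ with trees attached precisely when each vertex outside $F$ has just one earlier neighbour, and then the count is exact. Otherwise, let $z$ be the first vertex outside $F$ with two earlier neighbours, say $s$ and $t$, where $s$ precedes $t$. Either $s,t$ both lie in $F$, or $t$ has only one earlier neighbour and can avoid the colour of $s$. So some colouring of the vertices before $z$ gives $s$ and $t$ different colours. It leaves at most $y-1$ choices for $z$, and hence $Q_G<b_n$.
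\end{proof}

The next lemma is a weak form of a step in Lov\'asz's proof of Brooks' theorem \cite{Lo75}.

\begin{lemma}
\label{lem:pair}
Let $G$ be a $2$-connected graph of minimum degree at least $3$ that is not complete. Then $G$ has distinct non-adjacent vertices $u,v$ such that $G-u-v$ is connected.
\end{lemma}

\begin{proof}
Take distinct non-adjacent vertices $s,t$. We may assume that $G-s-t$ is disconnected. Let $T$ be a spanning tree of $G-s$. From each of two components of $G-s-t$, choose a vertex farthest from $t$ in $T$. The chosen vertices $u,v$ are non-adjacent and are leaves of $T$. Thus $T-u-v$ is connected, and it contains a neighbour of $s$ because $s$ has degree at least $3$.
\end{proof}

\section{Available colours}
\label{sect:available}

Let $v$ be a non-isolated vertex of $G$, and let $c$ be a colouring of a subgraph containing $N(v)$. We write $a_v(c)\in\{0,\dots,y\}$ for the number of colours that $c$ does not use on $N(v)$. Define weights
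$$
   w(y)=3,\qquad w(y-1)=1,\qquad w(a)=0\quad\text{for } 0\le a\le y-2,
$$
and put
$$
   W(v)=\sum_{c\in\mC(G-v)} w(a_v(c)).
$$
Thus $W(v)$ counts a colouring of $G-v$ three times if it uses one colour on $N(v)$, once if it uses two, and not at all if it uses more. Finally, let $\mu=(y-1)/y$.

\begin{lemma}
\label{lem:product}
For all $a,a'\in\{0,\dots,y\}$,
$$
   aa'\le\mu\bigl((y-1)(y-2)+w(a)\,a'+a\,w(a')\bigr).
$$
\end{lemma}

\begin{proof}
With $g(a)=a-\mu w(a)$, the inequality can be rewritten as
\begin{equation}
\label{eq:g}
   g(a)g(a')\le\mu(y-1)(y-2)+\mu^2w(a)w(a').
\end{equation}
We have $g(y-1)=\mu(y-1)>y-2$. All other values of $g$ lie in $[0,y-2]$, since $g(a)=a$ for $a\le y-2$ and $g(y)=y-3+3/y$. Hence $g(a)g(a')\le\mu(y-1)(y-2)$ unless $a=a'=y-1$. In that case both sides of (\ref{eq:g}) equal $\mu^2\bigl(y(y-2)+1\bigr)$.
\end{proof}

\begin{cor}
\label{cor:two}
If $u,v$ are distinct, non-adjacent, non-isolated vertices of a graph $G$, then
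$$
   Q_G\le\mu\bigl((y-1)(y-2)\,Q_{G-u-v}+W(u)+W(v)\bigr).
$$
\end{cor}

\begin{proof}
Let $H=G-u-v$, and note that $H$ contains both $N(u)$ and $N(v)$. A colouring $c$ of $H$ has $a_u(c)a_v(c)$ extensions to $G$. It has $a_v(c)$ extensions to $G-u$, all with the same value of $a_u$. Therefore
$$
   Q_G=\sum_{c\in\mC(H)}a_u(c)\,a_v(c)
   \qquad\text{and}\qquad
   W(u)=\sum_{c\in\mC(H)}w(a_u(c))\,a_v(c),
$$
and symmetrically for $W(v)$. Now apply Lemma~\ref{lem:product} with $a=a_u(c)$ and $a'=a_v(c)$, and sum over $c\in\mC(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:greedy}(c) proves the theorem for graphs containing $K_4$; when equality holds for every integer $x\ge4$, it is an identity of polynomials. It remains to show that $Q_G<b_n$ for every connected $K_4$-free graph $G$ of order $n$ with $\chi(G)\ge4$. We use induction on $n$, so we assume the theorem for all graphs of smaller order.

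Let $F$ be a minimal induced subgraph of $G$ that is not $3$-colourable. Then $F$ is connected and $K_4$-free. If $F\ne G$, induction and Lemma~\ref{lem:greedy}(a) give $Q_G\le y^{n-|F|}Q_F<b_n$. So we may assume that $G$ is \emph{critical}, meaning that all its proper induced subgraphs are $3$-colourable. Then $G$ has minimum degree at least $3$, since a vertex of smaller degree could be coloured last. It is also $2$-connected, since $3$-colourings of the two sides of a cutvertex could be made to agree by permuting colours.

\begin{claim}
\label{claim:weight}
Every vertex $v$ of $G$ satisfies $W(v)\le 3b_n/y^2$.
\end{claim}

\begin{proof}
Let $d\ge3$ be the degree of $v$. A \emph{split} is an unordered partition of $N(v)$ into two non-empty parts, so there are $2^{d-1}-1\ge3$ splits. A colouring of $G-v$ \emph{respects} a split if it is constant on each part (the two parts may have the same colour). A colouring with one colour on $N(v)$ respects every split, and a colouring with two colours on $N(v)$ respects one. Hence $W(v)$ is at most the number of pairs consisting of a split and a colouring that respects it.

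Fix a split. If one of its parts contains an edge, then no colouring respects it. Otherwise, the colourings that respect it correspond to the colourings of the graph $G'$ obtained from $G-v$ by identifying each part to a single vertex and removing parallel edges. This graph has $n-d+1$ vertices, and it is connected because $G-v$ is. Moreover, $\chi(G')\ge4$: a $3$-colouring of $G'$ would give a $3$-colouring of $G-v$ with at most two colours on $N(v)$, and this would extend to $G$. By induction, $Q_{G'}\le b_{n-d+1}=b_n/y^{d-1}$.

Since $2^{d-1}-1\le3^{d-2}\le3y^{d-3}$ for $d\ge3$, summing over all splits gives
\[
   W(v)\le(2^{d-1}-1)\,\frac{b_n}{y^{d-1}}\le\frac{3b_n}{y^2}.\qedhere
\]
\end{proof}

As $G$ is $K_4$-free and $n\ge4$, it is not complete. By Lemma~\ref{lem:pair}, it has non-adjacent vertices $u,v$ such that $H=G-u-v$ is connected. The graph $H$ is not bipartite, for otherwise we could $3$-colour $G$ by giving $u$ and $v$ the third colour. Lemma~\ref{lem:greedy}(b) now yields
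$$
   (y-1)(y-2)\,Q_H<(y-1)(y-2)\,y^{n-2}=\frac{y}{y+1}\,b_n.
$$
Substituting this and Claim~\ref{claim:weight} into Corollary~\ref{cor:two}, we obtain
\begin{equation}
\label{eq:final}
   \frac{Q_G}{b_n}
   <\frac{y-1}{y}\left(\frac{y}{y+1}+\frac{6}{y^2}\right)
   =1-\frac{2\bigl(y^3-3y^2+3\bigr)}{y^3(y+1)}.
\end{equation}
The right-hand side is less than $1$ because $y\ge3$. Thus $Q_G<b_n$, and the theorem follows.\qed

\section{Conclusion}

The proof gives an explicit gap for critical graphs: every critical $4$-chromatic graph other than $K_4$ satisfies (\ref{eq:final}). The bound there equals $17/18$ when $x=4$, and it is $1-2/y+O(1/y^2)$ for large $y$. The term $2/y$ is best possible, since the wheel whose rim is a $5$-cycle is critical and has
$$
   (y+1)\bigl((y-1)^5-(y-1)\bigr)=\Bigl(1-\frac2y+\frac2{y^2}\Bigr)\,b_6
$$
colourings.

Knox and Mohar \cite{KM1} asked whether (\ref{eq:main}) also holds for non-integral $x\ge4$. Our argument applies Lemma~\ref{lem:product} to one colouring at a time, so it does not address that question.

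\begin{thebibliography}{10}

\bibitem{Bi12}
G.~D. Birkhoff.
\newblock A determinant formula for the number of ways of coloring a map.
\newblock {\em Ann. of Math.}, 14:42--46, 1912.

\bibitem{DKT}
F.~M. Dong, K.~M. Koh, and K.~L. Teo.
\newblock {\em Chromatic Polynomials and Chromaticity of Graphs}.
\newblock World Scientific, 2005.

\bibitem{Er18}
A.~Erey.
\newblock Maximizing the number of $x$-colorings of $4$-chromatic graphs.
\newblock {\em Discrete Math.}, 341:1419--1431, 2018.

\bibitem{FHM}
J.~Fox, X.~He, and F.~Manners.
\newblock A proof of Tomescu's graph coloring conjecture.
\newblock arXiv:1712.06067, 2017.

\bibitem{KM1}
F.~Knox and B.~Mohar.
\newblock Maximum number of colourings. I. 4-chromatic graphs.
\newblock arXiv:1708.01781, 2017.

\bibitem{KM2}
F.~Knox and B.~Mohar.
\newblock Maximum number of colourings: 5-chromatic case.
\newblock {\em Electron. J. Combin.}, 26(3):P3.40, 2019.
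\newblock Numbering as in arXiv:1710.06535.

\bibitem{Lo75}
L.~Lov\'asz.
\newblock Three short proofs in graph theory.
\newblock {\em J. Combin. Theory Ser. B}, 19:269--271, 1975.

\bibitem{SWZ}
S.~Sun, Y.~Wang, and J.~Zeng.
\newblock A proof of Tomescu's generalized coloring conjecture.
\newblock arXiv:2612.11866, 2026.

\bibitem{To71}
I.~Tomescu.
\newblock Le nombre des graphes connexes $k$-chromatiques minimaux aux sommets \'etiquet\'es.
\newblock {\em C. R. Acad. Sci. Paris}, 273:1124--1126, 1971.

\bibitem{To90}
I.~Tomescu.
\newblock Maximal chromatic polynomials of connected planar graphs.
\newblock {\em J. Graph Theory}, 14(1):101--110, 1990.

\end{thebibliography}

\end{document}
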